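\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{A short proof of the Launois--Lenagan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yakimov's theorem, conjectured by Launois and
Lenagan, that the automorphism group of the algebra of quantum matrices
$R_q[M_n]$, $n>1$, is generated by a torus and the transposition. The base
field is arbitrary and $q$ is any nonzero scalar which is not a root of
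unity. The proof rests on the invariance of degree functions under
conjugation.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Quantized coordinate rings tend to have far fewer automorphisms than their
commutative counterparts. To confirm this for a given family of algebras,
one needs a way to rule out automorphisms that raise degrees. In this note
we show that for square quantum matrices an elementary degree estimate is
enough.

Fix a field $\KK$, an integer $n>1$, and a scalar $q\in\KK^*$ of infinite
multiplicative order. The quantum matrix algebra $R=R_q[M_n]$ is generated
over $\KK$ by elements $x_{ij}$, $1\le i,j\le n$, subject to the following
relations for $i<k$ and $j<l$:
\begin{gather}
x_{ij}x_{il}=q\,x_{il}x_{ij},\qquad
x_{ij}x_{kj}=q\,x_{kj}x_{ij},\qquad
x_{il}x_{kj}=x_{kj}x_{il},\label{rel1}\\
x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})\,x_{il}x_{kj}.\label{rel2}
\end{gather}
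Rescaling rows and columns, $x_{ij}\mapsto a_ib_jx_{ij}$ with
$a_i,b_j\in\KK^*$, gives a group $\HH\cong(\KK^*)^{2n-1}$ of
$\KK$-algebra automorphisms of $R$. It is normalized by the transposition
$\tau\colon x_{ij}\mapsto x_{ji}$, an automorphism of order two which does
not lie in $\HH$.

\begin{theorem}[Yakimov \cite{Y1}]\label{main}
For every field $\KK$, every $q\in\KK^*$ which is not a root of unity, and
every $n>1$,
\[
\Aut R_q[M_n]=\HH\rtimes\langle\tau\rangle\cong\HH\rtimes\Zset_2 .
\]
\end{theorem}

This statement was conjectured by Launois and Lenagan \cite{LaL1}. Before
\cite{Y1} it was known for $n=2$ \cite{ACh} and $n=3$ \cite{LaL2}.
Yakimov's proof combines his rigidity theorem for completed quantum tori
\cite{Y2} with Cauchon's deleting derivations and with two results of
\cite{LaL2}. These are a reduction to unipotent automorphisms, which uses
the height one primes of $R$ and the rectangular case, and the invariance
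of the normal quantum minors, which uses the classification of the
derivations of $R$. Goodearl and Yakimov \cite{GY} found a second proof
within the theory of quantum nilpotent algebras; it also depends on the
rigidity theorem. Recently Jin \cite{J} classified the graded automorphisms
of multiparameter quantum matrices, and appealed to \cite{GY} to exclude
nongraded ones.

The proof below uses none of these results. It assumes only that $R$ is a
noetherian domain with the usual monomial basis, and the classical rule
\eqref{rule} for commuting a generator past a quantum minor. The idea is as
follows. A degree function $\delta$ on the division ring of fractions of
$R$ is invariant under conjugation, so it cannot increase when an element
is replaced by a linear combination of its conjugates. Let $x$ be a
generator in the first row or column, other than $x_{1n}$ and $x_{n1}$, and
suppose that $x$ occurs in the linear part of $r\in R$. We show that some
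linear combination of conjugates of $r$ equals $zx$ with $0\ne z\in R$. If
$\delta$ is nonnegative on $R\setminus\{0\}$, it follows that
$\delta(x)\le\delta(r)$. For an automorphism $\Phi$, the choice
$\delta=\deg\circ\,\Phi$, $r=\Phi^{-1}(x_{kl})$ then bounds the degree of
$\Phi(x)$ by that of a generator. The defining relations do the rest.

Several ingredients have earlier sources. The quantum torus generated by
minors is due to Cauchon \cite{Ca}, and the idea of studying automorphisms
through it is Yakimov's \cite{Y1,Y2}. Lemmas \ref{laurent} and
\ref{central} are forms of known facts about this torus (see \cite{Ca,GY}
and \cite[Theorem 3.4]{LaL1}), for which we give direct proofs. Removing
monomials by conjugation is the usual way to prove that a quantum torus is
simple \cite{MP}, and valuations were applied to automorphisms of quantum
division rings by Artamonov \cite{Ar}. Degree counts, and the use of
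$q$-commutation to exclude constant terms, appear in \cite{LaL1,LaL2}.
Passing from the edges of the matrix to its interior by \eqref{rel2} also
occurs in \cite{J}. The step that we believe to be new is the estimate in
Proposition \ref{key}, together with its application to $\Phi^{-1}(x_{kl})$.

Section \ref{prelim} sets up degree functions and proves two lemmas on
quantum minors. Theorem \ref{main} is proved in Section \ref{aut}.

\section{Quantum matrices and quantum minors}\label{prelim}

\subsection{}\label{s21}
The algebra $R$ is an iterated Ore extension of $\KK$. Hence it is a
noetherian domain, and the lexicographically ordered monomials in the
$x_{ij}$ form a basis of it; see \cite[Chapter I.2]{BG}. The
\emph{constant term} of $r\in R$ and the \emph{coefficient of $x_{ij}$} in
$r$ refer to this basis. Every automorphism of $R$ extends to the division
ring of fractions $Q=\Fract(R)$. The relations show that
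\[
\rho(x_{ij})=x_{n+1-i,\,n+1-j}
\]
defines an involutive antiautomorphism $\rho$ of $R$.

We grade $R$ by $\Zset^n\times\Zset^n$, giving $x_{ij}$ the \emph{weight}
$\wt x_{ij}=(e_i,e_j)$, where $e_1,\dots,e_n$ is the standard basis of
$\Zset^n$. The word \emph{homogeneous} will always refer to this grading.
It refines the grading by total degree, and its components of total degree
one are the lines $\KK x_{ij}$. If a nonzero product $ab$ is homogeneous,
then so are $a$ and $b$. To see this, order the group of weights
lexicographically and compare highest and lowest components in the domain
$R$.

A \emph{degree function} is a map $\delta\colon Q\to\Zset\cup\{-\infty\}$
which equals $-\infty$ exactly at $0$, vanishes on $\KK^*$, and satisfies
\[
\delta(ab)=\delta(a)+\delta(b),\qquad
\delta(a+b)\le\max\{\delta(a),\delta(b)\}.
\]
In particular,
\begin{equation}\label{conj}
\delta(uau^{-1}-\beta a)\le\delta(a)
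\quad\text{for all } a\in Q,\ u\in Q^*,\ \beta\in\KK .
\end{equation}
Every $\Nset$-grading of the algebra $R$ gives a degree function: for
$0\ne a\in R$ let $\deg a$ be the degree of the top component of $a$, and
extend to $Q$ in the usual way by $\deg(a^{-1}b)=\deg b-\deg a$. For every
$\Phi\in\Aut R$, the map $\deg\circ\,\Phi$ is again a degree function, and
it is nonnegative on $R\setminus\{0\}$.

\subsection{}\label{s22}
The quantum minor with rows $I=\{i_1<\dots<i_t\}$ and columns
$J=\{j_1<\dots<j_t\}$ is the nonzero homogeneous element
\[
[I|J]=\sum_{w\in S_t}(-q)^{\ell(w)}x_{i_1j_{w(1)}}\cdots x_{i_tj_{w(t)}},
\]
where $\ell(w)$ is the number of inversions of $w$. We only need the case
when $I$ and $J$ are intervals. Let $\ep_I(k)$ be $-1$, $0$ or $1$
according as $k<\min I$, $k\in I$ or $k>\max I$. Then
\begin{equation}\label{rule}
[I|J]\,x_{kl}=q^{\ep_I(k)+\ep_J(l)}\,x_{kl}\,[I|J]
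\quad\text{whenever}\quad |\ep_I(k)+\ep_J(l)|\le 1 .
\end{equation}
These identities go back to Parshall and Wang \cite{PW}. The cases
$(\ep_I(k),\ep_J(l))=(0,0)$, $(0,1)$, $(1,0)$ are contained in
\cite[Lemma 5.2(a)--(c)]{GL}, which uses our conventions. The cases
$(0,-1)$ and $(-1,0)$ follow by applying $\rho$, since the definition gives
$\rho([I|J])=[\,n+1-I\,|\,n+1-J\,]$. In the cases $(1,-1)$ and $(-1,1)$,
the element $x_{kl}$ commutes with every entry of the minor.

For a position $(i,j)$ of the matrix, put $t=\min\{i,j\}$ and
\[
\De_{ij}=[\,\{i-t+1,\dots,i\}\mid\{j-t+1,\dots,j\}\,].
\]
Thus $\De_{ij}=x_{ij}$ in the first row and column. Say that $a$ and $b$
\emph{quasi-commute} if $ab\in q^{\Zset}ba$. Since $\De_{ij}$ involves the
first row or the first column, the exponent $-2$ never arises for it in
\eqref{rule}. Therefore
\begin{equation}\label{qc}
\De_{ij}\text{ quasi-commutes with }x_{kl}
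\text{ if } k\le i \text{ or } l\le j .
\end{equation}
Any two minors $\De_{ij}$ and $\De_{kl}$ quasi-commute as well. Indeed, by
symmetry we may assume $k\le i$. Then \eqref{rule} applies to $\De_{ij}$
and every entry of $\De_{kl}$. The resulting power of $q$ is the same for
all terms of $\De_{kl}$, because they all use the same rows and columns.

For an integer matrix $m=(m_{ij})$ of size $n\times n$, called an
\emph{exponent}, set
\[
\De^m=\prod_{i,j}\De_{ij}^{m_{ij}}\in Q^*,\qquad
\wt m=\sum_{i,j}m_{ij}\wt\De_{ij},
\]
with the product in lexicographic order. Then
$\De^m\De^{m'}\in q^{\Zset}\De^{m+m'}$. Call a position $(i,j)$
\emph{inner} if $i<n$ and $j<n$. Call $m$ \emph{admissible} if
$m_{ij}\ge0$ at all positions which are not inner.

\begin{lemma}\label{laurent}
Every homogeneous element of $R$ of weight $\gamma$ is a linear combination
of elements $\De^m$ with $m$ admissible and $\wt m=\gamma$.
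\end{lemma}

\begin{proof}
The property passes to products, so it suffices to prove it for the
generators $x_{ij}$. We use induction on $i+j$. If $i=1$ or $j=1$, then
$x_{ij}=\De_{ij}$. Otherwise, collecting the terms of $\De_{ij}$ that
contain $x_{ij}$ gives
\[
\De_{ij}=\De_{i-1,j-1}\,x_{ij}+f,
\]
where $f$ has the same weight as $\De_{ij}$ and is a polynomial in
generators $x_{kl}$ with $k+l<i+j$. The position $(i-1,j-1)$ is inner, so
$x_{ij}=\De_{i-1,j-1}^{-1}(\De_{ij}-f)$ has the required form.
\end{proof}

\begin{lemma}\label{central}
If $\De^m$ commutes with all the minors $\De_{kl}$, then $m_{ij}=0$ at
every inner position $(i,j)$.
\end{lemma}

\begin{proof}
By Lemma \ref{laurent}, $\De^m$ commutes with all of $R$. Suppose that the
conclusion fails, and choose an inner position $(i,j)$ with $m_{ij}\ne0$
and $i+j$ minimal. Put
\[
s=|m_{ij}|,\qquad D=\De_{ij}^s,\qquad y=x_{i+1,j+1}.
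\]
By minimality, any other position $(k,l)$ with $m_{kl}\ne0$ has $k>i$ or
$l>j$, so $\De_{kl}$ quasi-commutes with $y$ by \eqref{qc}. As $\De^m$
commutes with $y$, we get $Dy=c\,yD$ for some $c\in\KK^*$.

Send the generators on the diagonal through $(i,j)$, that is, the $x_{kl}$
with $l-k=j-i$, to $1$, and all other generators to $0$. This respects
\eqref{rel1} and \eqref{rel2}, so it defines a homomorphism $R\to\KK$. It
takes both $D$ and $y$ to $1$, whence $c=1$.

Thus $D$ commutes with $y$. By \eqref{rule} it also commutes with $x_{ij}$,
and hence with
\[
x_{ij}y-yx_{ij}=(q-q^{-1})\,x_{i,j+1}x_{i+1,j}\ne0 .
\]
But by \eqref{rule}, conjugation by $D$ multiplies the right hand side by
$q^{2s}$. This is a contradiction, since $q$ is not a root of unity.
\end{proof}

\section{The automorphism group of square quantum matrices}\label{aut}

\subsection{}\label{s31}
We deduce Theorem \ref{main} from the next result, whose proof occupies
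\S\ref{s32} and \S\ref{s33}.

\begin{theorem}\label{monomial}
Every automorphism of $R$ sends each generator $x_{ij}$ to a nonzero scalar
multiple of a generator.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi\in\Aut R$. By Theorem \ref{monomial},
$\Phi(x_p)=\lambda_px_{\pi(p)}$ for all positions $p$, where
$\lambda_p\in\KK^*$. Since $\Phi$ is injective, $\pi$ is a permutation.

Call the rows and columns \emph{lines}. The relations and the monomial
basis show that $x_px_{p'}=q\,x_{p'}x_p$ holds exactly when $p$ and $p'$
lie on a common line and $p$ precedes $p'$ on it. A set of pairwise
collinear positions is contained in one line. Hence $\pi$ maps each line
onto a line, preserving its order.

Replacing $\Phi$ by $\tau\Phi$ if necessary, we may assume that $\pi$ maps
the first row onto a row. The other rows are disjoint from the first, so
they also go to rows, and consequently columns go to columns. Now
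$\pi(i,j)$ is the $j$-th entry of a row and the $i$-th entry of a column,
so $\pi(i,j)=(i,j)$. Finally, \eqref{rel2} gives
$\lambda_{11}\lambda_{ij}=\lambda_{i1}\lambda_{1j}$ for $i,j>1$, and this
holds trivially if $i=1$ or $j=1$. Therefore $\Phi\in\HH$, with
$a_i=\lambda_{i1}/\lambda_{11}$ and $b_j=\lambda_{1j}$.
\end{proof}

In particular, an automorphism that fixes the generators modulo terms of
total degree at least two is the identity. This is the form in which the
conjecture is proved in \cite{Y1}.

\subsection{}\label{s32}
The following estimate is the main step.

\begin{proposition}\label{key}
Let $\delta$ be a degree function which is nonnegative on
$R\setminus\{0\}$. Let $x$ be a generator at an inner position of the first
row or the first column. If the coefficient of $x$ in $r\in R$ is nonzero,
then
\[
\delta(x)\le\delta(r).
\]
\end{proposition}

\begin{proof}
We may assume that the coefficient is $1$. We have $x=\De^e$, where $e$ is
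the matrix unit at the position of $x$. The homogeneous components of $r-x$
have weights different from $\wt x$. So by Lemma \ref{laurent}, $r$ has the
form
\begin{equation}\label{form}
x+\sum_{m\in M}c_m\De^m,\qquad c_m\in\KK,
\end{equation}
where $M$ is a finite set of admissible exponents and $e\notin M$. Among
all expressions of this form whose value $r'\in Q$ satisfies
$\delta(r')\le\delta(r)$, choose one with $M$ of least cardinality.

We claim that $\De^{m-e}$ commutes with all the minors $\De_{kl}$, for
every $m\in M$. Otherwise there are $m\in M$ and $u=\De_{kl}$ such that
\[
uxu^{-1}=\alpha x,\qquad u\De^mu^{-1}=\beta\De^m
\]
with distinct scalars $\alpha$ and $\beta$. Every term of \eqref{form} is
an eigenvector for conjugation by $u$. Hence
\[
r''=(\alpha-\beta)^{-1}(ur'u^{-1}-\beta r')
\]
has the form \eqref{form} with $M\setminus\{m\}$ in place of $M$. By
\eqref{conj}, $\delta(r'')\le\delta(r')$, which contradicts our choice.

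Let $m\in M$. By the claim and Lemma \ref{central}, $m-e$ vanishes at the
inner positions. At the remaining positions it agrees with $m$, so it is
nonnegative there. Since $m\ne e$, the element $\De^{m-e}$ is a nonempty
product of minors, so it lies in $R$ and has constant term zero. As
$\De^m\in q^{\Zset}\De^{m-e}x$, we conclude that $r'=zx$ for an element
$z\in R$ with constant term $1$. In particular $z\ne0$, and
\[
\delta(x)\le\delta(z)+\delta(x)=\delta(r')\le\delta(r).\qedhere
\]
\end{proof}

\subsection{}\label{s33}
\emph{Proof of Theorem \ref{monomial}.}
Let $\Phi\in\Aut R$. First let $x$ be a generator as in Proposition
\ref{key}. The elements of $R$ in which $x$ has coefficient zero form a
proper subalgebra, while the elements $\Phi^{-1}(x_{kl})$ generate $R$. So
the coefficient of $x$ in $r=\Phi^{-1}(x_{kl})$ is nonzero for some
position $(k,l)$.

Give $x_{kl}$ degree $1$, the other generators in row $k$ or column $l$
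degree $2$, and all remaining generators degree $3$. The degree of $x_{ij}$
is a function of $i$ plus a function of $j$, so this defines an
$\Nset$-grading of $R$. Let $\deg$ be its degree function. Proposition
\ref{key}, applied to $\delta=\deg\circ\,\Phi$, yields
\[
\deg\Phi(x)\le\deg\Phi(r)=\deg x_{kl}=1 .
\]
Therefore $\Phi(x)=\alpha+\beta x_{kl}$ with $\alpha,\beta\in\KK$. If $y$
is the generator immediately to the right of $x$, then
$\Phi(x)\Phi(y)=q\,\Phi(y)\Phi(x)$. Were $\alpha$ nonzero, the components
of lowest total degree in this identity would give $q=1$. Hence
$\Phi(x)\in\KK^*x_{kl}$.

This proves the assertion for the generators $x_{1j}$ with $j<n$ and
$x_{i1}$ with $i<n$. Applying the latter case to the automorphism
$\rho\Phi\rho$ proves it for the generators $x_{in}$ with $i>1$.

It remains to treat $x_{1n}$ and the $x_{ij}$ with $i>1$ and $j<n$. For
such $i$ and $j$, relation \eqref{rel2} gives
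\[
(q-q^{-1})\,\Phi(x_{1n})\Phi(x_{ij})
=\Phi(x_{1j})\Phi(x_{in})-\Phi(x_{in})\Phi(x_{1j}).
\]
The left hand side is nonzero. The right hand side is a scalar multiple of
the commutator of two generators, so it is homogeneous of total degree two.
By \S\ref{s21}, both $\Phi(x_{1n})$ and $\Phi(x_{ij})$ are homogeneous.
Neither is a scalar, so each has total degree one and is therefore a
nonzero scalar multiple of a generator.
\qed

\end{document}
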